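\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lm}{\lambda}
\newcommand{\blm}{\overline{\lambda}}
\newcommand{\slm}{\lambda^\ast}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cip}{\overset{\mathcal{P}}{\longrightarrow}}
\newcommand{\asc}{\overset{\text{a.s.}}{\longrightarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Phase Transition of Spectral Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the spectral method for estimating a signal from generalized linear measurements with Gaussian sensing vectors. Lu and Li found the high-dimensional limits of the two largest eigenvalues of its data matrix, and of the angle between the leading eigenvector and the signal. Their proof relies on the theory of generalized spiked population models. We give a short proof of the whole theorem that quotes no result from random matrix theory. Apart from basic probability and linear algebra, it uses only the Sudakov--Fernique inequality and Gaussian concentration. It needs neither a limiting spectral distribution nor complex analysis. One inequality yields the limiting angle in both phases, and also at the transition itself.
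\end{abstract}

\section{Introduction}

Suppose that an unknown vector $\bm\xi\in\R^n$ is observed through sensing vectors $\bm a_1,\dots,\bm a_m\in\R^n$ and conditionally independent measurements
\begin{equation}\label{eq:model}
y_i\sim f(y\mid \bm a_i^\top\bm\xi).
\end{equation}
Iterative algorithms for recovering $\bm\xi$ are often started from a spectral estimate \cite{Li92,NJS}. One chooses a preprocessing function $\mathcal T$ and computes a unit leading eigenvector $\bm x_1$ of
\[
\bm D=\frac1m\sum_{i=1}^m\mathcal T(y_i)\,\bm a_i\bm a_i^\top .
\]
The quality of the estimate is measured by the squared cosine similarity $\rho_n=(\bm\xi^\top\bm x_1)^2/\norm{\bm\xi}^2$.

For Gaussian sensing vectors and $m/n\to\alpha$, Lu and Li \cite{LL} computed the limits of $\rho_n$ and of the two largest eigenvalues of $\bm D$. They found an \emph{uncorrelated phase}, in which $\rho_n$ and the spectral gap tend to zero, and a \emph{correlated phase}, in which both have positive limits. Their proof expresses these quantities through a random fixed-point equation for a family of rank-one perturbations. The limit of that equation comes from the results of Bai and Yao \cite{BY} on spiked population models. These rest in turn on the confinement and exact separation theorems of Bai and Silverstein \cite{BS98,BS99}.

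Later work has mostly enlarged the model. The fixed-point strategy was extended to signed weights in \cite{MM} and to multi-index models in \cite{KZM}, and outliers of related Hessian matrices were studied in \cite{LM,BGHJ}. The two arguments closest to ours go through a Schur complement. Krzakala, Mergny and Piccolo \cite{KMP}, who allow matrix-valued weights, solve a self-consistent equation on the upper half-plane. They control the spectral edge by a comparison with a free operator \cite{BCSV} and a Fock-space bound. P\'ech\'e \cite{Peche} evaluates the Schur complement using \cite{BS98} and the anisotropic local law \cite{KY}. In another direction, Stojnic \cite{Stojnic25} rederives the optimal cosine similarity for phase retrieval by random duality theory, a method based on Gaussian comparison.

In this paper, we prove the theorem of Lu and Li directly. Let $\bm P$ be the compression of $\bm D$ to $\bm\xi^\perp$. The proof has three parts.

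(a) The Sudakov--Fernique and Cauchy--Schwarz inequalities show that the spectrum of $\bm P$ stays asymptotically below an explicit number $\beta$.

(b) At a real point $\theta>\beta$, the resolvent of $\bm P$ is therefore positive and bounded. Leaving out one sample and flipping signs then give the limit of its normalized trace, and that of a scalar Schur complement $S(\theta)$. The limiting trace has infinite slope at $\beta$, which forces the top two eigenvalues of $\bm P$ up to $\beta$.

(c) Completing a square shows that the largest eigenvalue of $\bm D$ is at most $\rho_nS(\theta)+(1-\rho_n)\theta$. Used at fixed values of $\theta$, this inequality traps $\rho_n$ between two difference quotients with a common limit.

The individual tools are known, and our contribution is their arrangement into a short and complete proof. The block decomposition is that of \cite{LL}, and Schur complements were used for spiked models by Paul \cite{Paul}. Part (a) is a weighted form of Gordon's bound on the norm of a Gaussian matrix \cite{DS}; see \cite{CY,Stojnic26} for recent edge bounds obtained by Gaussian comparison. The leave-one-out computation in (b) is a real-variable version of the classical one \cite{SB}, and the link between spectral edges and critical points is found in \cite{SC}. Part (c) is a variant of the familiar device of bounding an eigenvector overlap by difference quotients of an eigenvalue, used for example in \cite{BCSV}.

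Section~\ref{sec:results} states the theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:discussion} comments on the scope of the argument.

\emph{Notations}: We write $\lm_1^{\bm D}\ge\lm_2^{\bm D}\ge\cdots$ for the eigenvalues of $\bm D$. The symbol $\norm{\cdot}$ is the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order. The arrows $\cip$ and $\asc$ mean convergence in probability and almost surely as $n\to\infty$, and $o_P(1)$ is a term tending to zero in probability.

\section{Main Results}\label{sec:results}

\subsection{Technical Assumptions}

We work under the first five assumptions of \cite{LL}.
\begin{enumerate}[label=(A.\arabic*),leftmargin=*]
\item The vectors $\bm a_i$ are independent with law $\mathcal N(\bm 0,\bm I_n)$.
\item $m=m(n)$ satisfies $m/n\to\alpha\in(0,\infty)$.
\item The signal $\bm\xi=\bm\xi_n$ is deterministic, with a fixed norm $\kappa>0$.
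\item Draw $s\sim\mathcal N(0,1)$, then $y\sim f(\cdot\mid\kappa s)$, and put $z=\mathcal T(y)$. The variable $z$ is nonnegative and its essential supremum $\tau$ is finite.
\item Both $\E\frac{z}{(\lm-z)^2}$ and $\E\frac{zs^2}{\lm-z}$ tend to $\infty$ as $\lm\downarrow\tau$.
\end{enumerate}
Lu and Li also assume that $\E zs^2>\E z$. We will not need this condition.

\subsection{Main Results: Asymptotic Characterizations}

For $\lm>\tau$, define
\[
\phi(\lm)=\lm\,\E\frac{zs^2}{\lm-z},\qquad
\psi(\lm)=\lm\Big(\frac1\alpha+\E\frac{z}{\lm-z}\Big).
\]
These functions are smooth, and a short calculation in the Appendix gives
\begin{equation}\label{eq:shape}
\phi'<0,\qquad \phi(\tau^+)=\infty,\qquad
\psi'\text{ increases strictly from $-\infty$ to $1/\alpha$}.
\end{equation}
Thus $\psi'$ has a single zero $\blm$. The function $\psi$ decreases strictly on $(\tau,\blm]$ and increases strictly to $\infty$ on $[\blm,\infty)$. Put
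\[
\zeta(\lm)=\psi(\max\{\lm,\blm\}),\qquad \beta=\zeta(\blm)=\min_{\lm>\tau}\psi(\lm).
\]

\begin{theorem}[Lu and Li]\label{thm:main}
Assume (A.1)--(A.5).
\begin{enumerate}
\item The equation $\zeta(\lm)=\phi(\lm)$ has exactly one solution $\slm$ in $(\tau,\infty)$.
\item The squared cosine similarity satisfies
\[
\rho_n\cip
\begin{cases}
0,&\text{if }\psi'(\slm)\le0,\\[2pt]
\dfrac{\psi'(\slm)}{\psi'(\slm)-\phi'(\slm)},&\text{if }\psi'(\slm)>0.
\end{cases}
\]
\item We have $\lm_1^{\bm D}\cip\zeta(\slm)$ and $\lm_2^{\bm D}\cip\zeta(\blm)$. The first limit is at least the second, and it is strictly larger exactly when $\psi'(\slm)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{LL}, with the case $\psi'(\slm)=0$ added in part 2. If $\lm_1^{\bm D}$ is a multiple eigenvalue, our estimates hold for all leading eigenvectors simultaneously.
\end{remark}

\begin{remark}
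The value in part 2 will arise as the limit of the ratio
\begin{equation}\label{eq:r}
r(\lm)=\frac{\psi(\lm)-\zeta(\slm)}{\psi(\lm)-\phi(\lm)}
\end{equation}
at $\lm_0=\max\{\slm,\blm\}$. We will see that $r(\lm)$ is an asymptotic upper bound on $\rho_n$ for $\lm>\lm_0$, and an asymptotic lower bound for $\blm<\lm<\lm_0$.
\end{remark}

\subsection{Worked Example: Binary Weights}

Let $z\in\{0,1\}$, write $d=\E z$, and suppose that $\Delta=\E zs^2-d$ is positive. Then $\blm=1+\sqrt{\alpha d}$, and the correlated phase is $\alpha\Delta^2>d$. In that phase $\slm=1+\alpha\Delta$, and \eqref{eq:r} simplifies to $r(\lm)=1-(d+\Delta)/(\lm\Delta)$. The upper and lower bounds meet at the value $(\alpha\Delta^2-d)/(\alpha\Delta^2+\Delta)$, in agreement with the formula for one-bit models in \cite{LL}.

\section{Proof of the Main Results}\label{sec:proof}

\subsection{Overview}

By rotational invariance we may take $\bm\xi=\kappa\bm e_1$. Write $\bm a_i=(s_i,\bm u_i)$, where $\bm u_i\in\R^N$ and $N=n-1$, and let $z_i=\mathcal T(y_i)$. The theorem concerns only the law of the model for each $n$. We may therefore take $(s_i,z_i)_{i\ge1}$ to be a single sequence of independent copies of $(s,z)$, independent of the standard Gaussian matrices $\bm U=[\bm u_1,\dots,\bm u_m]$. Almost every such sequence satisfies $0\le z_i\le\tau$ and
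\begin{equation}\label{eq:lln}
\max_{i\le m}z_i\to\tau,\qquad
\frac1m\sum_{i=1}^m s_i^k\,h(z_i)\to\E\, s^kh(z)
\end{equation}
for $k\in\{0,2,4\}$ and all continuous $h$ on $[0,\tau]$. (Use the strong law of large numbers for monomials, then uniform approximation.)

\emph{From now on we fix such a sequence, so that only $\bm U$ is random.} This suffices, because conditional convergence in probability implies the unconditional statement by dominated convergence. Let $\bm Z=\diag(z_1,\dots,z_m)$ and $\bm B=\bm U\bm Z^{1/2}/\sqrt m$. The columns of $\bm B$ are $\bm b_i=\sqrt{z_i/m}\,\bm u_i$. Let $\bm c\in\R^m$ have entries $c_i=\sqrt{z_i/m}\,s_i$. Then
\begin{equation}\label{eq:block}
\bm D=\begin{bmatrix}\bm c^\top\bm c&(\bm B\bm c)^\top\\ \bm B\bm c&\bm P\end{bmatrix},
\qquad \bm P=\bm B\bm B^\top=\sum_{i=1}^m\bm b_i\bm b_i^\top .
\end{equation}
We denote the eigenvalues of $\bm P$ by $p_1\ge\dots\ge p_N\ge0$.

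Proposition~\ref{prop:det} below relates $\lm_1^{\bm D}$ and $\rho_n$ to a scalar function $S$. Propositions~\ref{prop:upper}--\ref{prop:lower} find the limits of $S$, $p_1$ and $p_2$. We quote two textbook facts, both used only in Proposition~\ref{prop:upper}.

\emph{Sudakov--Fernique inequality} \cite[Theorem 7.2.11]{Ver}. Let $X$ and $Y$ be centered Gaussian processes with continuous paths on a compact metric space. If $\E(X_t-X_{t'})^2\le\E(Y_t-Y_{t'})^2$ for all $t,t'$, then $\E\max X\le\E\max Y$.

\emph{Gaussian concentration} \cite[Theorem 5.6]{BLM}. If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\mathbb P(F\ge\E F+\delta)\le e^{-\delta^2/(2L^2)}$ for all $\delta>0$.

\subsection{A Deterministic Inequality}

For real $\theta>p_1$, define
\begin{equation}\label{eq:GH}
\bm G=(\theta\bm I-\bm P)^{-1},\qquad
\bm H=\bm I+\bm B^\top\bm G\bm B=\theta(\theta\bm I-\bm B^\top\bm B)^{-1},\qquad
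S(\theta)=\bm c^\top\bm H\bm c .
\end{equation}
To see that the two forms of $\bm H$ agree, multiply the first by $\theta\bm I-\bm B^\top\bm B$.

\begin{proposition}\label{prop:det}
For every $\theta>p_1$,
\begin{equation}\label{eq:key}
\lm_1^{\bm D}\le\rho_nS(\theta)+(1-\rho_n)\theta .
\end{equation}
Moreover, if $S(\theta)>\theta$, then $\lm_1^{\bm D}>\theta$.
\end{proposition}

\begin{IEEEproof}
For $\bm x=(t,\bm w)\in\R\times\R^N$, completing the square in $\bm w$ gives
\[
\bm x^\top\bm D\bm x=S(\theta)\,t^2+\theta\norm{\bm w}^2-\norm{\bm G^{-1/2}(\bm w-t\,\bm G\bm B\bm c)}^2 .
\]
For $\bm x=\bm x_1$ we have $t^2=\rho_n$ and $\norm{\bm w}^2=1-\rho_n$, which proves \eqref{eq:key}. For $\bm x=(1,\bm G\bm B\bm c)$ the last term vanishes, so $S(\theta)>\theta$ implies $\bm x^\top\bm D\bm x>\theta\norm{\bm x}^2$.
\end{IEEEproof}

\subsection{An Upper Bound on the Spectrum of $\bm P$}

\begin{proposition}\label{prop:upper}
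Almost surely, $\limsup_n p_1\le\beta$.
\end{proposition}

\begin{IEEEproof}
Let $\bm g\in\R^m$ and $\bm h\in\R^N$ be independent standard Gaussian vectors. For unit vectors $\bm q\in\R^N$ and $\bm v\in\R^m$, put $\bm w=\bm Z^{1/2}\bm v$ and
\[
X_{\bm q,\bm v}=\bm q^\top\bm U\bm w,\qquad
Y_{\bm q,\bm v}=\norm{\bm w}\,\bm h^\top\bm q+\bm g^\top\bm w .
\]
Then $\max X=\sqrt{mp_1}$. Expanding the squares shows that
\begin{align*}
&\E(Y_{\bm q,\bm v}-Y_{\bm q',\bm v'})^2-\E(X_{\bm q,\bm v}-X_{\bm q',\bm v'})^2\\
&\qquad=(\norm{\bm w}-\norm{\bm w'})^2+2(1-\bm q^\top\bm q')(\norm{\bm w}\norm{\bm w'}-\bm w^\top\bm w')\ge0,
\end{align*}
so $\E\max X\le\E\max Y$. Fix $\lm>\tau$. Since $\norm{\bm w}^2/\lm+\sum_i(1-z_i/\lm)v_i^2=1$, the Cauchy--Schwarz inequality gives
\[
Y_{\bm q,\bm v}\le\norm{\bm h}\norm{\bm w}+\sum_i g_i\sqrt{z_i}\,v_i
\le\Big(\lm\norm{\bm h}^2+\sum_i\frac{\lm z_i}{\lm-z_i}\,g_i^2\Big)^{1/2}.
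\]
By Jensen's inequality and \eqref{eq:lln},
\[
(\E\sqrt{p_1})^2\le\frac{\lm N}{m}+\frac1m\sum_i\frac{\lm z_i}{\lm-z_i}\longrightarrow\psi(\lm).
\]
Take $\lm=\blm$. The variable $\sqrt{p_1}=\norm{\bm B}$ is a $\sqrt{\tau/m}$-Lipschitz function of $\bm U$, so Gaussian concentration and the Borel--Cantelli lemma finish the proof.
\end{IEEEproof}

\subsection{Asymptotic Limits of $S(\theta)$ and $p_2$}

Let $\gamma_n(\theta)=\frac1m\Tr\bm G$. For fixed $\theta>\beta$, Proposition~\ref{prop:upper} shows that $\gamma_n(\theta)$ and $S(\theta)$ are almost surely defined for all large $n$.

\begin{proposition}\label{prop:S}
Fix $\lm>\blm$ and let $\theta=\psi(\lm)$. Then $\gamma_n(\theta)\asc1/\lm$ and $S(\theta)\cip\phi(\lm)$.
\end{proposition}

\begin{IEEEproof}
Let $\eps=(\theta-\beta)/2$ and $\Omega_n=\{p_1\le\theta-\eps\}$. Almost surely, $\Omega_n$ holds for all large $n$. On this event, $\bm 0\preceq\bm G\preceq\eps^{-1}\bm I$ and $\bm I\preceq\bm H\preceq(\theta/\eps)\bm I$.

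\emph{Step 1: Leaving out one sample.} Let $\bm P_i=\bm P-\bm b_i\bm b_i^\top$ and $\bm G_i=(\theta\bm I-\bm P_i)^{-1}$. On $\Omega_n$, the resolvent identity $\bm G-\bm G_i=\bm G\bm b_i\bm b_i^\top\bm G_i$ gives $(1+\bm b_i^\top\bm G\bm b_i)(1-\bm b_i^\top\bm G_i\bm b_i)=1$, that is,
\begin{equation}\label{eq:loo}
1/H_{ii}=1-z_i\,\bm u_i^\top\bm G_i\bm u_i/m .
\end{equation}
The matrix $\bm G-\bm G_i$ has rank at most one and lies between $\bm 0$ and $\bm G$. Hence $0\le\Tr\bm G-\Tr\bm G_i\le1/\eps$.

Now condition on $\bm P_i$, which is independent of $\bm u_i$, and suppose that $\norm{\bm P_i}\le\theta-\eps$. This last event contains $\Omega_n$. In an eigenbasis of $\bm G_i$, the variable $\bm u_i^\top\bm G_i\bm u_i-\Tr\bm G_i$ is a sum of $N$ independent centered $\chi^2_1$ variables with coefficients in $[0,1/\eps]$. Its sixth moment is $O(N^3)$, since a product in which some index appears only once has mean zero. For each $\delta>0$, Markov's inequality and a union bound give
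\[
\mathbb P\Big(\Omega_n\cap\Big\{\max_{i\le m}|\bm u_i^\top\bm G_i\bm u_i-\Tr\bm G_i|>\delta m\Big\}\Big)=O(n^{-2}).
\]
By the Borel--Cantelli lemma and \eqref{eq:loo},
\begin{equation}\label{eq:diag}
\max_{i\le m}\big|1/H_{ii}-\big(1-z_i\gamma_n(\theta)\big)\big|\asc0 .
\end{equation}
This step applies to every $\theta>\beta$.

\emph{Step 2: The trace.} Fix a second point $\theta'\in(\beta,\theta)$, and an outcome for which Proposition~\ref{prop:upper} holds and \eqref{eq:diag} holds at both points. Eventually $N/(m\theta)\le\gamma_n(\theta)\le\gamma_n(\theta')=O(1)$. So every subsequence has a further subsequence along which
\[
\gamma_n(\theta)\to1/\ell,\qquad\gamma_n(\theta')\to1/\ell',\qquad 0<\ell'\le\ell<\infty .
\]
Apply \eqref{eq:diag} to an index with the largest $z_i$. Since $1/H_{ii}\ge\eps/\theta$, we get $1-\tau/\ell\ge\eps/\theta$. Thus $\ell>\tau$, and taking reciprocals in \eqref{eq:diag} gives, along this subsequence,
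\begin{equation}\label{eq:Hii}
\max_{i\le m}\Big|H_{ii}-\frac{\ell}{\ell-z_i}\Big|\to0 .
\end{equation}
On the other hand, $\Tr\bm H=m+\Tr(\bm G\bm P)=m-N+\theta\Tr\bm G$. Dividing by $m$ and using \eqref{eq:lln}, we obtain
\[
\E\frac{\ell}{\ell-z}=1-\frac1\alpha+\frac\theta\ell,
\]
which says that $\psi(\ell)=\theta$. In the same way, $\ell'>\tau$ and $\psi(\ell')=\theta'$.

We now have $\ell'\le\ell$ and $\psi(\ell')<\psi(\ell)$. As $\psi$ decreases on $(\tau,\blm]$, this forces $\ell>\blm$, and hence $\ell=\lm$. The subsequence was arbitrary, so $\gamma_n(\theta)\to1/\lm$, and \eqref{eq:Hii} holds with $\ell=\lm$ along the whole sequence. By \eqref{eq:lln},
\begin{equation}\label{eq:Sdiag}
\sum_i c_i^2H_{ii}=\frac1m\sum_i z_is_i^2H_{ii}\asc\phi(\lm).
\end{equation}

\emph{Step 3: Flipping signs.} It remains to bound $R=\sum_{i\ne j}c_ic_jH_{ij}$. Replacing $\bm u_k$ by $-\bm u_k$ preserves the law of $\bm U$ and leaves $\bm P$ and $\Omega_n$ unchanged. For $i\ne j$, it multiplies $H_{ij}=\bm b_i^\top\bm G\bm b_j$ by $-1$ if $k\in\{i,j\}$, and leaves it unchanged otherwise. Given two distinct pairs, choose $k$ in exactly one of them. This shows that the variables $\mathbf 1_{\Omega_n}H_{ij}$, $i<j$, are orthogonal in $L^2$. Using $2c_i^2c_j^2\le c_i^4+c_j^4$ and $\sum_jH_{ij}^2\le\norm{\bm H}^2$, we find
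\[
\E\,\mathbf 1_{\Omega_n}R^2=2\sum_{i\ne j}c_i^2c_j^2\,\E\,\mathbf 1_{\Omega_n}H_{ij}^2
\le\frac{2\theta^2}{\eps^2}\sum_ic_i^4=O(1/m),
\]
where the last bound comes from \eqref{eq:lln}. Hence $R\cip0$, and \eqref{eq:Sdiag} gives $S(\theta)\cip\phi(\lm)$.
\end{IEEEproof}

The limit of the trace also shows that Proposition~\ref{prop:upper} is sharp, even for the second eigenvalue.

\begin{proposition}\label{prop:lower}
Almost surely, $p_1\to\beta$ and $p_2\to\beta$.
\end{proposition}

\begin{IEEEproof}
Fix an outcome for which $\limsup p_1\le\beta$ and $\gamma_n(\psi(\lm))\to1/\lm$ for all rational $\lm>\blm$. Let $p=\liminf p_2\le\beta$. Take rationals $\blm<\lm<\lm'$, and put $\theta=\psi(\lm)$ and $\theta'=\psi(\lm')$. For large $n$,
\[
\frac{\gamma_n(\theta)-\gamma_n(\theta')}{\theta'-\theta}
=\frac1m\sum_{j=1}^N\frac1{(\theta-p_j)(\theta'-p_j)}
\le\frac1{m(\theta-p_1)^2}+\frac{N}{m(\theta-p_2)^2}.
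\]
Along a subsequence with $p_2\to p$, the right-hand side tends to $1/(\alpha(\theta-p)^2)$. Taking reciprocals of the limits and using the convexity of $\psi$, we get
\[
\alpha(\beta-p)^2\le\alpha(\theta-p)^2\le\lm\lm'\,\frac{\psi(\lm')-\psi(\lm)}{\lm'-\lm}\le\lm\lm'\,\psi'(\lm').
\]
The last expression tends to zero as $\lm'\downarrow\blm$. Hence $p=\beta$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:shape}, the function $\zeta-\phi$ is continuous and increases strictly from $-\infty$ to $\infty$. This proves part 1. Each of the conditions $\psi'(\slm)>0$ and $\zeta(\slm)>\beta$ is equivalent to $\slm>\blm$, and $\zeta\ge\beta$ everywhere. This proves the comparison of the limits in part 3.

Let $\lm_0=\max\{\slm,\blm\}$, so that $\zeta(\slm)=\psi(\lm_0)$. Since $\zeta=\psi$ on $(\blm,\infty)$,
\begin{equation}\label{eq:sign}
\psi(\lm)-\phi(\lm)\ \text{ has the sign of }\ \lm-\lm_0\qquad\text{for all }\lm>\blm .
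\end{equation}
Below, $\lm>\blm$ is held fixed as $n\to\infty$, and $\theta=\psi(\lm)$. Thus $\mathbb P(\theta>p_1)\to1$ and $S(\theta)\cip\phi(\lm)$.

\emph{The eigenvalues.} Cauchy interlacing in \eqref{eq:block} gives $p_2\le\lm_2^{\bm D}\le p_1$. Hence $\lm_2^{\bm D}\cip\beta$ by Proposition~\ref{prop:lower}.

For $\lm>\lm_0$, \eqref{eq:key} and \eqref{eq:sign} give $\lm_1^{\bm D}\le\max\{S(\theta),\theta\}\cip\psi(\lm)$. Letting $\lm\downarrow\lm_0$ shows that $\lm_1^{\bm D}\le\psi(\lm_0)+o_P(1)$. If $\lm_0=\blm$, the matching lower bound follows from $\lm_1^{\bm D}\ge\lm_2^{\bm D}$. Otherwise take $\lm\in(\blm,\lm_0)$. With probability tending to one, $S(\theta)>\theta$ by \eqref{eq:sign}, and then $\lm_1^{\bm D}>\psi(\lm)$ by Proposition~\ref{prop:det}. Letting $\lm\uparrow\lm_0$ completes part 3.

\emph{The eigenvector.} Rewrite \eqref{eq:key} as
\[
\rho_n\,\big(\theta-S(\theta)\big)\le\theta-\lm_1^{\bm D}.
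\]
Here $\theta-S(\theta)\cip\psi(\lm)-\phi(\lm)$ and $\theta-\lm_1^{\bm D}\cip\psi(\lm)-\psi(\lm_0)$. Dividing, with the sign given by \eqref{eq:sign} and with $r$ as in \eqref{eq:r}, we obtain
\begin{equation}\label{eq:squeeze}
\rho_n\le r(\lm)+o_P(1)\quad\text{if }\lm>\lm_0,\qquad
\rho_n\ge r(\lm)+o_P(1)\quad\text{if }\blm<\lm<\lm_0 .
\end{equation}

If $\slm<\blm$, let $\lm\downarrow\lm_0=\blm$. The numerator of $r(\lm)$ tends to zero and its denominator tends to $\zeta(\blm)-\phi(\blm)>0$. Hence $\rho_n\cip0$.

If $\slm\ge\blm$, then both numerator and denominator vanish at $\lm_0=\slm$. Since $\psi'(\slm)\ge0>\phi'(\slm)$,
\[
\lim_{\lm\to\slm}r(\lm)=\frac{\psi'(\slm)}{\psi'(\slm)-\phi'(\slm)} .
\]
For $\slm>\blm$, both bounds in \eqref{eq:squeeze} apply, and $\rho_n$ converges in probability to this value. For $\slm=\blm$, the value is zero, and the upper bound suffices because $\rho_n\ge0$. This proves part 2. \hfill$\blacksquare$

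\section{Discussion}\label{sec:discussion}

We have derived Theorem~\ref{thm:main} from the inequality \eqref{eq:key} and from the limits of two scalars at fixed real points. We close with two comments.

\emph{Why the proof is short.} The upper bound on the spectrum comes first, so only positive, bounded resolvents appear. Positivity keeps the denominators in \eqref{eq:Hii} away from zero, and monotonicity selects the correct root of $\psi(\ell)=\theta$. Proposition~\ref{prop:lower} then takes the place of the limiting spectral law and the description of its support. Finally, \eqref{eq:key} is used only at deterministic points strictly above $\beta$, even in the uncorrelated phase. We therefore never evaluate a random function at a random eigenvalue, or pass to the limit in its derivative. Multiple eigenvalues need no separate treatment.

\emph{Scope.} The description of the critical sampling ratios in \cite[Proposition 1]{LL} is deduced there from Theorem~\ref{thm:main} by deterministic analysis, so it too needs no random matrix theory. Our proof uses Gaussian sensing vectors and nonnegative scalar weights, as does \cite{LL}. It makes no claim about the more general models of \cite{MM,KZM,KMP}.

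\appendix[The Shapes of $\phi$ and $\psi$]

We verify \eqref{eq:shape}. Assumption (A.5) implies $\mathbb P(z>0)>0$, so $\tau>0$. It also gives $\phi(\tau^+)=\infty$. For $\lm>\tau$ we may differentiate under the expectation:
\[
\phi'(\lm)=-\E\frac{z^2s^2}{(\lm-z)^2},\qquad
\psi'(\lm)=\frac1\alpha-\E\frac{z^2}{(\lm-z)^2}.
\]
Since $s\ne0$ almost surely, $\phi'<0$. The function $\psi'$ is strictly increasing and tends to $1/\alpha$ at infinity. Considering $z\ge\tau/2$ and $z<\tau/2$ separately gives
\[
\frac{z^2}{(\lm-z)^2}\ge\frac\tau2\cdot\frac{z}{(\lm-z)^2}-1,
\]
so $\psi'(\tau^+)=-\infty$ by (A.5).

\end{document}
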